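\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ra}{\rightarrow}

\begin{document}
\title{Almost complex spheres in $S^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the moduli space of linearly full almost complex maps of given area from the two-sphere
to the six-sphere. We prove that this space is irreducible whenever it is non-empty, that it is smooth
at every immersion, and that the embeddings form a connected dense open subset. We also prove that all
infinitesimal deformations of such an immersion are integrable. As a consequence, the associative cones
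in $\RR^7$ whose link is a two-sphere are classified up to deformation by their density.
\end{abstract}
\maketitle

\section{Introduction}

The octonionic cross product on $\RR^7$ gives the unit sphere $S^6$ the almost complex structure
$J_u(x)=u\times x$. An {\it almost complex sphere} is a non-constant smooth map $\phi:\PP^1\ra S^6$
such that, in any local holomorphic coordinate $z$,
$$
\phi\times\phi_z=i\phi_z. \eqno(1)
$$
Such a map is a branched minimal immersion, and its area is $4\pi d$ for an integer $d$, the {\it degree}.
We call $\phi$ {\it full} if its image spans $\RR^7$; otherwise it is a branched covering of a totally
geodesic two-sphere \cite{BVW}. By work of Bryant \cite{Br}, the full almost complex spheres of degree $d$
are parametrised by a complex quasiprojective scheme, which we denote by $M_d$. These spaces are of interest
in $G_2$-geometry because a surface in $S^6$ is almost complex exactly when the cone over it is associative.
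The embedded ones therefore provide models for isolated singularities of associative submanifolds
(see \cite{Be}).

Bryant showed that every compact Riemann surface admits branched almost complex maps to $S^6$, and
Rowland \cite{Ro} obtained embeddings. In genus $0$, Fern\'andez \cite{Fe} proved that $M_d$ is non-empty
precisely when $d=6$ or $d\ge8$, that it then has dimension $d+8$, and that $M_6\simeq G_2(\CC)$.
As far as we know, it has remained open for general $d$ whether $M_d$ is connected, whether its general member
is unbranched, and whether infinitesimal deformations are integrable. The space of all minimal two-spheres
of given area in a sphere of dimension at least $4$ is known to be connected \cite{Lo,Ko}, but the paths used
there pass through maps which are neither full nor almost complex.

Section 2 recalls Bryant's correspondence and relates it to the Gaudin model for $G_2$. In section 3 we show
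that the eigenlines of the relevant Gaudin operators form a connected covering of the configuration space.
From this we deduce in section 4 that $M_d$ is irreducible (Theorem 4.2), and we count the curves with
prescribed ramification. In section 5 we prove that $M_d$ is smooth at every map with at most five branch points
(Theorem 5.1) and that all infinitesimal deformations of a full immersion are integrable (Theorem 5.3).
In section 6 we show that the embeddings form a connected dense open subset of $M_d$ (Theorem 6.2), which gives
the classification of associative cones with spherical link.

Dimensions are complex unless we say that they are real.

\section{Preliminaries}

Let $V=\CC^7$, with the complex bilinear extensions of the scalar product $(\ ,\ )$ and of the cross product,
and let $G=G_2(\CC)$ be its group of automorphisms. For $u\in S^6$ we have
$$
V=\CC u\oplus T_u\oplus\overline T_u,\qquad T_u=\{x\,\,|\,\,u\times x=ix\}.
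$$
The space $T_u$ is isotropic and orthogonal to $u$. The cross product induces an isomorphism
$\Lambda^2T_u\simeq\overline T_u$, and
$$
x\times y=i(x,y)u\quad\mbox{for}\ x\in T_u,\ y\in\overline T_u. \eqno(2)
$$
The quadric $Q\subset\PP(V)$ of isotropic lines is the disjoint union of the planes $\PP(T_u)$. This defines
a real algebraic fibration $\pi:Q\ra S^6$. The spaces $\{y\,|\,x\times y=0\}/\CC x$ define a $G$-invariant
subbundle $D\subset T_Q$ of rank $2$, on which $d\pi$ is injective. A morphism $f:\PP^1\ra Q$ is called
{\it horizontal} if it is tangent to $D$, and {\it full} if its image spans $\PP(V)$.

By \cite[section 4]{Br} (see also \cite{Fe}), the assignment $f\mapsto\phi=\pi\circ f$ is a bijection from the
full horizontal curves of degree $d$ to the full almost complex spheres of degree $d$. Its inverse is given,
outside a finite set, by $f=[\phi_{\bar z}\times\phi_{\bar z\bar z}]$. We therefore define $M_d$ to be the scheme
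of full horizontal curves in $\mbox{Mor}_d(\PP^1,Q)$. The branch points of $\phi$ are the zeros of $df$.\\

Let $B\subset G$ be a Borel subgroup, with Lie algebra $\fb\subset\fg$, and let $\alpha$ and $\beta$ be the short
and long simple roots. The highest weights of $V$ and $\fg$ are $\varpi=2\alpha+\beta$ and $\theta=3\alpha+2\beta$.
Choose root vectors $F_0,\ldots,F_5$ for the roots
$$
-\beta,\quad-\alpha,\quad-\alpha-\beta,\quad-2\alpha-\beta,\quad-3\alpha-\beta,\quad-3\alpha-2\beta
$$
respectively. If $v_0\in V$ is a highest weight vector, the stabiliser of $[v_0]\in Q$ has Lie algebra
$\fp=\fb+\CC F_0$. The fibre of $D$ at this point is $\fd/\fp$, where $\fd=\fp+\CC F_1+\CC F_2$.

A non-constant horizontal curve $f$ lifts, by means of its tangent lines, to $\PP(D)=G/B$. If $g(z)\in G$ is a local
holomorphic representative of the lift, then
$$
g^{-1}g'\equiv a(z)F_1+b(z)F_0\mod\fb. \eqno(3)
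$$
Conversely, a curve in $G/B$ satisfying (3) with $a\not\equiv0$ is the lift of a horizontal curve. If $b\equiv0$,
the tangent line of $f$ is constant. If $ab\not\equiv0$, then $aF_1+bF_0$ acts on $V$ with a single Jordan block
for general $z$, so the derivatives of $f$ span $V$. Thus $f$ is full if and only if $ab\not\equiv0$.

Suppose that $f$ is full. Let $L_k$ be the line bundle on $\PP^1$ associated by the lift to the weight of $F_k$,
and let $K$ be the canonical bundle. Then $a$ and $b$ define sections of $K\otimes L_1$ and $K\otimes L_0$.
We write $R_1$ and $R_2$ for their divisors and $r_1$ and $r_2$ for the degrees of these divisors. The support of $R_1$
is the set of branch points. We have $\deg L_1=r_1+2$, $\deg L_0=r_2+2$ and $L_3\simeq f^*\cO(1)$, so that
$$
d=6+2r_1+r_2,\qquad\deg L_5=10+3r_1+2r_2. \eqno(4)
$$
The bundle $f^*T_Q$ has an increasing filtration with quotients $L_1,\ldots,L_5$, whose second term is $f^*D$.\\

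We need one substantial result on the Gaudin model. Normalise the invariant form on $\fg$ so that the Casimir
element acts on $V$ by $6$, and let $\Omega\in\fg\otimes\fg$ be the corresponding tensor. Given $\fg$-modules
$W_1,\ldots,W_n$ and distinct points $z_1,\ldots,z_n\in\CC$, the {\it Gaudin operators} on $W_1\otimes\cdots\otimes W_n$ are
$$
H_i=\sum_{j\ne i}\frac{\Omega_{ij}}{z_i-z_j},
$$
where $\Omega_{ij}$ denotes $\Omega$ acting on the factors $i$ and $j$. They belong to a commutative algebra of
$G$-equivariant operators, the {\it Gaudin algebra}. The following is the Bethe ansatz conjecture of Feigin and Frenkel,
proved by Rybnikov \cite{Ry}, in the case of $G_2$.\\

{\bf Theorem 2.1:} {\it Let $W_i$ be irreducible of highest weight $k_i\theta+l_i\varpi$. Then the joint eigenvalues
of the Gaudin algebra on $(W_1\otimes\cdots\otimes W_n)^G$ are in bijection with the $G$-orbits of full horizontal curves
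such that $R_1=\sum k_iz_i$ and $R_2=\sum l_iz_i$.}\\

In \cite{Ry} the theorem is stated in terms of opers with regular singularities and trivial monodromy. Such an oper is
a $G$-bundle on $\PP^1$ with a holomorphic (hence trivial) connection, together with a reduction to $B$ satisfying (3)
in which $a$ and $b$ have prescribed orders of vanishing (see \cite{Fr}). It is therefore the same thing as a $G$-orbit
of full horizontal curves. The modules $W_i$ are modules for the Langlands dual algebra, which we have identified
with $\fg$; this identification interchanges long and short roots.

Under the bijection, the eigenvalue of $H_i$ is a fixed multiple of the residue at $z_i$ of the projective connection
underlying the oper \cite{Fr}. In particular it depends algebraically on $(f,z_1,\ldots,z_n)$. A related description of
the Bethe ansatz for $G_2$, by seven-dimensional spaces of polynomials, is due to Borisov and Mukhin \cite{BM}.\\

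\section{Eigenlines of the Gaudin operators}

In this section all $W_i$ are equal to $V$, and we write $I_n=(V^{\otimes n})^G$. The module $V\otimes V$ is the sum of
irreducible modules of dimensions $1$, $7$, $14$ and $27$. The Casimir element acts on these by $0$, $6$, $12$ and $14$,
so $\Omega$ acts on them by
$$
-6,\quad-3,\quad0,\quad1 \eqno(5)
$$
respectively. For $n=0,1,2,3,4$ we have $\dim I_n=1,0,1,1,4$, and $I_n\ne0$ for all $n\ge2$. Moreover
$$
\sum_{j<n}\Omega_{jn}=-6\quad\mbox{on}\ I_n. \eqno(6)
$$

We shall allow the points to collide in pairs, using the standard limits of the Gaudin operators (see \cite{AFV}).
Let $B_n\subset\CC^n$ be the set on which no three coordinates are equal. Near a point of $B_n$, for each pair $\{i,j\}$
of coordinates which are equal at that point, replace $H_i$ and $H_j$ by
$$
(z_i-z_j)H_i\quad\mbox{and}\quad H_i+H_j.
$$
We obtain $n$ commuting operators on $I_n$ which depend holomorphically on $z$. Let $\cH(z)$ be their span.
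When the $z_i$ are distinct, this is the span of the $H_i$. In general it is spanned by the $\Omega_{ij}$ with $z_i=z_j$
and by the Gaudin operators obtained by regarding each such pair as a single factor $V\otimes V$.

Call a line $\ell\subset I_n$ {\it simple} at $z$ if it is a joint generalised eigenspace of $\cH(z)$, and put
$$
\Sigma_n=\{(z,\ell)\in B_n\times\PP(I_n)\,\,|\,\,\ell\ \mbox{is simple at}\ z\}.
$$
A simple line belongs to a simple eigenvalue of some element of $\cH(z)$, so it extends uniquely and holomorphically
to nearby points. Hence $\Sigma_n\ra B_n$ is a local isomorphism of complex manifolds. Let $U_n\subset B_n$ be the
Zariski open set on which the $z_i$ are distinct and $I_n$ is a sum of simple lines.\\

{\bf Lemma 3.1:} {\it The set $U_n$ is non-empty.}\\

{\it Proof}: Put $z_k=t^k$ and let $t\ra\infty$. Then $z_kH_k$ tends to the Jucys--Murphy operator
$J_k=\sum_{j<k}\Omega_{jk}$. It is enough to show that the $J_k$ have simple joint spectrum on $I_n$.

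Decompose $V^{\otimes n}$ by adding one factor at a time. The weights of $V$ are $0$ and the short roots, each with
multiplicity $1$. So, for an irreducible module $V_\lambda$, the product $V_\lambda\otimes V$ is a sum of distinct modules
$V_{\lambda+\mu}$, where $\mu$ is a weight of $V$. On such a summand $\Omega$ acts by
$$
(\lambda+\rho,\mu)+\tfrac12(\mu,\mu)-3,
$$
where $\rho$ is half the sum of the positive roots. Two different short roots give different values, since their difference
is a multiple of a root and $\lambda+\rho$ is regular. If a short root $\mu$ gives the same value as $0$, then
$\lambda+\mu+\rho$ is the reflection of $\lambda+\rho$ in $\mu$, so $\lambda+\mu$ is not dominant. Thus the summands have
distinct eigenvalues. By induction the joint eigenspaces of the $J_k$ on $V^{\otimes n}$ are irreducible modules, and the
lemma follows on taking invariants. \hfill$\square$\\

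Over $U_n$ the manifold $\Sigma_n$ is a finite unramified algebraic covering. The rest of $\Sigma_n$ is a nowhere dense
analytic subset, whose removal does not disconnect any component.\\

{\bf Lemma 3.2:} {\it Let $n\ge4$, let $\Sigma'$ be a connected component of $\Sigma_n$, of degree $\delta$ over $U_n$, and
fix general $z_1,\ldots,z_{n-1}$. For each $j<n$, let $z_n$ tend to $z_j$ along a sequence for which the $\delta$ lines of
$\Sigma'$ converge. Then the limits are eigenlines of $\cH(z_1,\ldots,z_{n-1},z_j)$, and the eigenvalues
$c_{j1},\ldots,c_{j\delta}$ of $\Omega_{jn}$ on them satisfy
$$
\sum_{j<n}\ \sum_{k=1}^\delta c_{jk}=-6\delta. \eqno(7)
$$}

{\it Proof}: The first assertion holds by continuity. Let $\tau(z_n)$ be the sum of the eigenvalues of $H_n$ on the
$\delta$ lines. This is a single-valued holomorphic function outside a finite subset of $\CC$. It is bounded near any
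point other than $z_1,\ldots,z_{n-1}$, because $H_n$ is. Since $(z_n-z_j)H_n\ra\Omega_{jn}$ as $z_n\ra z_j$, the function
$\tau$ has at most a simple pole at $z_j$, with residue $\sum_kc_{jk}$. By (6), $z_n\tau(z_n)\ra-6\delta$ as
$z_n\ra\infty$. The residue theorem now gives (7). \hfill$\square$\\

{\bf Proposition 3.3:} {\it For $n\ne1$, the manifold $\Sigma_n$ is non-empty and connected.}\\

{\it Proof}: For $n=0,2,3$ we have $\dim I_n=1$ and $\Sigma_n=B_n$. For $n\ge4$, and $c$ one of the numbers (5), define
$$
\Delta_{ij}^c=\{(z,\ell)\in\Sigma_n\,\,|\,\,z_i=z_j\ \mbox{and}\ \Omega_{ij}=c\ \mbox{on}\ \ell\}.
$$

{\bf Case 1:} $n=4$.\\

For $j=1,2,3$, each of the numbers (5) is a simple eigenvalue of $\Omega_{j4}$ on $I_4$. Hence $\Delta_{j4}^c$ maps
isomorphically onto the connected set $\{z\in B_4\,|\,z_j=z_4\}$. Near a point of this set, $\Sigma_4$ consists of four
sheets, one through each $\Delta_{j4}^c$. So, for a component $\Sigma'$ of degree $\delta$, the set
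$$
S_j=\{c\,\,|\,\,\Delta_{j4}^c\subset\Sigma'\}
$$
has $\delta$ elements, and these are the numbers $c_{jk}$ of Lemma 3.2.

The symmetric group acts on $\Sigma_4$ by permuting both the points and the tensor factors. The transposition $(23)$
preserves each $\Delta_{14}^c$ and therefore preserves $\Sigma'$. It follows that $S_2=S_3$, and in the same way
$S_1=S_2$. By (7), the mean of the elements of $S_1$ is $-2$. No proper non-empty subset of $\{-6,-3,0,1\}$ has this mean,
so $\delta=4$.\\

{\bf Case 2:} $n\ge5$.\\

We argue by induction on $n$. The eigenspaces of $\Omega_{ij}$ on $I_n$ for the eigenvalues $-3$ and $-6$ are $I_{n-1}$ and
$I_{n-2}$. When $z_i=z_j$, the restriction of $\cH(z)$ to the first of these is spanned by the scalars and the operators for
$n-1$ points obtained by merging $z_i$ and $z_j$. Its restriction to the second is spanned by the scalars and the operators
for $n-2$ points obtained by deleting them. Thus $\Delta_{ij}^{-3}$ and $\Delta_{ij}^{-6}$ are isomorphic to complements
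of analytic hypersurfaces in $\Sigma_{n-1}$ and $\Sigma_{n-2}\times\CC$ respectively. Both are therefore connected.

Suppose that $\{i,j\}$ and $\{k,l\}$ are disjoint. The joint eigenspaces of $(\Omega_{ij},\Omega_{kl})$ for $(-3,-3)$ and
$(-6,-3)$ are $I_{n-2}$ and $I_{n-3}$, which are non-zero. By Lemma 3.1, $\Delta_{kl}^{-3}$ meets both $\Delta_{ij}^{-3}$ and
$\Delta_{ij}^{-6}$. Since $n\ge5$, any two pairs can be joined by a chain of pairs in which consecutive members are disjoint.
Hence all the $\Delta_{ij}^{-3}$ and $\Delta_{ij}^{-6}$ lie in a single component of $\Sigma_n$.

It remains to see that every component $\Sigma'$ meets one of these sets. By (7) some $c_{jk}$ is negative, and by (5) it
equals $-3$ or $-6$. The corresponding limit line is then an eigenline of the Gaudin operators on $I_{n-1}$ or $I_{n-2}$.
Since $z_1,\ldots,z_{n-1}$ are general, it is simple by Lemma 3.1. So it gives a point of $\Delta_{jn}^{-3}$ or
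$\Delta_{jn}^{-6}$, and this point lies in $\Sigma'$ because $\Sigma'$ is closed in $\Sigma_n$. \hfill$\square$\\

\section{Irreducibility}

We now return to $M_d$. A lower bound for the dimension of its components will show that only the simplest type of
ramification can be generic.\\

{\bf Lemma 4.1:} {\it The scheme $M_d$ is the zero scheme of a section of a vector bundle of rank $4d-3$ on a smooth variety
of dimension $5d+5$. In particular all its components have dimension at least $d+8$.}\\

{\it Proof}: Since $Q$ is homogeneous and $\deg f^*T_Q=5d$, the scheme $\mbox{Mor}_d(\PP^1,Q)$ is smooth of dimension $5d+5$.
For $f\in M_d$, the bundle $f^*(T_Q/D)$ has degree $4d$ and is filtered by $L_3$, $L_4$, $L_5$, all of positive degree.
Hence $H^1(K\otimes f^*(T_Q/D))=0$. On the open set of full curves satisfying this vanishing condition, the spaces
$H^0(K\otimes f^*(T_Q/D))$ form a vector bundle of rank $4d-3$. The required section is given by $df$ modulo $D$.
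\hfill$\square$\\

{\bf Theorem 4.2:} {\it If $d=6$ or $d\ge8$, then $M_d$ is irreducible of dimension $d+8$; otherwise it is empty.
For a general $f\in M_d$ we have $R_1=0$, and $R_2$ consists of $d-6$ general points.}\\

{\it Proof}: By (4) we can suppose that $n=d-6\ge0$. An element of $G$ which fixes a full curve acts on $V$ as a scalar and
is therefore trivial. So all $G$-orbits in $M_d$ have dimension $14$.

Let $Y$ be an irreducible component of $M_d$. On a dense open subset of $Y$ the numbers $r_1$ and $r_2$ are constant, and
$f\mapsto(R_1,R_2)$ is a morphism to $\PP^{r_1}\times\PP^{r_2}$. By Theorem 2.1, each fibre is contained in finitely many
orbits. Lemma 4.1 and (4) now give
$$
d+8\le\dim Y\le14+r_1+r_2=d+8-r_1.
$$
Hence $r_1=0$, $r_2=n$, $\dim Y=d+8$ and $Y$ dominates $\PP^n$.

It follows that the variety
$$
\widetilde M=\{(f,z)\in M_d\times U_n\,\,|\,\,R_1=0,\ R_2=z_1+\cdots+z_n\}
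$$
has pure dimension $n+14$ and has dense image in $M_d$. For $z\in U_n$ the $H_i$ have simple joint spectrum, so their
eigenlines are the eigenlines of the whole Gaudin algebra. Theorem 2.1 therefore gives a surjective morphism
$$
\widetilde M\lra\Sigma_n|_{U_n}
$$
whose fibres are single $G$-orbits. If $n=1$, the target is empty. Otherwise it is irreducible of dimension $n$ by
Proposition 3.3. Since $G$ is connected, each component of $\widetilde M$ is a union of fibres, and by dimension its image
contains a dense open set. Any two components thus have a common subset of dimension $n+14$, and so they coincide.
\hfill$\square$\\

The assertions on dimension and non-emptiness recover the results of \cite{Fe}. The proof also gives the following count.\\

{\bf Corollary 4.3:} {\it The number of $G$-orbits of curves in $M_d$ for which $R_2$ is a given general divisor of degree
$d-6$ is $\dim(V^{\otimes(d-6)})^G$.} \hfill$\square$\\

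\section{Smoothness and infinitesimal deformations}

Fix $f\in M_d$. In this section we use sheaves in the classical topology. With $g$ as in (3), we have
$$
f^*T_Q=(\fg\otimes\cO)/\Ad(g)\fp,\qquad f^*(T_Q/D)=(\fg\otimes\cO)/\Ad(g)\fd.
$$
Since $g^{-1}g'\in\fd$ and $[\fd,\fp]\subset\fd$, differentiation of $\fg$-valued functions induces a $\CC$-linear map of sheaves
$$
\Phi:f^*T_Q\lra K\otimes f^*(T_Q/D).
$$
It is surjective, because holomorphic forms have local primitives. We denote its kernel by $\cK$.

If $g$ is replaced by $(1+\epsilon s)g$ with $\epsilon^2=0$, then $g^{-1}g'$ changes by $\epsilon\Ad(g^{-1})s'$. So
$H^0(\Phi)$ is the differential at $f$ of the section in Lemma 4.1. Consequently $T_fM_d=H^0(\cK)$, and $M_d$ is smooth
at $f$ if $H^1(\cK)=0$.

Write a local section of $f^*T_Q$ as $s=\Ad(g)(s_1F_1+\cdots+s_5F_5)$. Using (3) and taking the coefficients of $F_5$, $F_4$
and $F_3$, we find that $s$ belongs to $\cK$ if and only if
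$$
\begin{array}{l}
\kappa_1\,b\,s_4=s_5'+*s_5,\\
\kappa_2\,a\,s_3=s_4'+*s_4+*s_5,\\
\kappa_3\,a\,s_2=s_3'+*s_3+*s_4+*s_5.
\end{array}\eqno(8)
$$
Here the $\kappa_i$ are non-zero constants, and each $*$ stands for a holomorphic function independent of $s$.\\

{\bf Theorem 5.1:} {\it The scheme $M_d$ is smooth at every curve which has at most five distinct branch points.
In particular the immersions form a connected complex manifold of dimension $d+8$.}\\

{\it Proof}: By (8), the map $\cK\ra L_5$ given by $s\mapsto s_5$ has kernel $L_1$. Its image $\cK'$ consists of those $s_5$
for which the functions $s_4$, $s_3$, $s_2$ determined by (8) are holomorphic.

Consider a point at which $a$ and $b$ vanish to orders $k$ and $l$. If $k=l=0$, there is no condition on $s_5$. If $k=0$ and
$l\ge1$, it is sufficient that $s_5$ vanish to order $l+1\le2l$. If $k\ge1$, it is sufficient that $s_5$ vanish to order
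$2k+l+3\le3k+2l+2$. Hence
$$
L_5(-3R_1-2R_2-2(R_1)_{\rm red})\subset\cK', \eqno(9)
$$
and the quotient is supported on a finite set. By (4), the line bundle on the left has degree $10-2\nu$, where $\nu$ is the
number of branch points. So $H^1(\cK')=0$ if $\nu\le5$. Since $H^1(L_1)=0$, we obtain $H^1(\cK)=0$.

The last assertion follows from Theorem 4.2, since the immersions form a dense Zariski open subset of $M_d$.
\hfill$\square$\\

{\bf Remark 5.2:} By (4), the whole of $M_d$ is smooth for $d\le17$. We do not know whether $M_d$ can be singular at a curve
with six or more branch points.\\

An {\it infinitesimal deformation} of an almost complex sphere $\phi$ is a smooth section $v$ of $\phi^*TS^6$ such that
$\phi+\epsilon v$ satisfies (1) modulo $\epsilon^2$. It is {\it integrable} if it is tangent to a smooth one-parameter family
of almost complex spheres. To compare these deformations with $T_fM_d$ we apply Calabi's isotropy argument \cite{Ca} to
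first order, as Lemaire and Wood did for Jacobi fields \cite{LW}.\\

{\bf Theorem 5.3:} {\it Let $\phi=\pi\circ f$ be a full almost complex immersion of degree $d$. Then $d\pi$ maps $T_fM_d$
isomorphically onto the space of infinitesimal deformations of $\phi$. This space therefore has real dimension $2d+16$,
and all its elements are integrable.}\\

{\it Proof}: The map is injective, because $M_d$ is smooth at $f$ and the formula $f=[\phi_{\bar z}\times\phi_{\bar z\bar z}]$
determines the variation of $f$ from that of $\phi$ on a dense set. By Theorem 5.1 we have only to prove surjectivity.

Let $v$ be an infinitesimal deformation and put $\psi=\phi+\epsilon v$. We calculate over $\CC[\epsilon]/(\epsilon^2)$, with
$\epsilon$ real. Since the compact group $G_2$ is transitive on $S^6$, the properties of $T_u$ listed in section 2 hold also
for $T_\psi$. Differentiating (1) with respect to $\bar z$ and taking real parts, we get $\psi\times\psi_{z\bar z}=0$. So
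$$
\psi_{z\bar z}=-\lambda\psi \eqno(10)
$$
for some function $\lambda$. Differentiating (1) twice with respect to $z$, we get
$$
\psi_z,\ \psi_{zz}\in T_\psi,\qquad\eta+\psi\times\psi_{zzz}=i\psi_{zzz}, \eqno(11)
$$
where $\eta=\psi_z\times\psi_{zz}\in\overline T_\psi$.

Since $T_\psi$ is isotropic and orthogonal to $\psi$, differentiation shows that $\psi_{zzz}$ is orthogonal to $\psi$, $\psi_z$
and $\psi_{zz}$. It follows that $(\psi_{zzz},\psi_{zzz})\,dz^6$ is independent of the coordinate and, by (10), holomorphic.
As we are on $\PP^1$, it vanishes. Now (11) gives $\psi_{zzz}=x+\eta/2i$ with $x\in T_\psi$, and hence $(x,\eta)=0$.

Let $Z$ be the zero set of $\eta_0=\phi_z\times\phi_{zz}$. Outside $Z$, the vectors $\psi_z$ and $\psi_{zz}$ form a basis of
$T_\psi\cap\eta^\perp$, so $x$ is a linear combination of them. By (2), $\eta_z=\psi_z\times\psi_{zzz}=\psi_z\times x$ is then
a multiple of $\eta$. Also (10) gives
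$$
\eta_{\bar z}=-i\lambda\psi_{zz}+i\lambda_z\psi_z,
$$
so that $\eta\times\eta_{\bar z}=0$ by (2). Thus, outside $Z$, the line spanned by $\bar\eta\in T_\psi$ is a holomorphic and
horizontal first order deformation of $f$ lying over $\psi$. In other words it defines a section $s$ of $\cK$ on
$\PP^1\setminus Z$ with $d\pi(s)=v$.

It remains to extend $s$ across $Z$. Give the bundle $T_\phi$ the holomorphic structure defined by $\partial_{\bar z}$ followed
by projection. By (10), $\phi_z$ is a holomorphic section, and it has no zeros since $\phi$ is an immersion. Again by (10),
$\phi_{zz}$ defines a holomorphic section of $T_\phi/\langle\phi_z\rangle$, which is not identically zero. Hence $Z$ is finite and,
in a coordinate centred at a point of $Z$, the function $\eta_0$ is the product of some $z^k$ and a smooth nowhere vanishing function.

By the definition of $s$, the section $\bar z^ks$ therefore extends smoothly to $z=0$. In particular $s$ is meromorphic. If it had
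a pole of order $m\ge1$, the Taylor series of $z^m(\bar z^ks)=\bar z^k(z^ms)$ in a holomorphic frame would be divisible by $z$ and
would also contain a non-zero term in $\bar z^k$. This is impossible, so $s\in H^0(\cK)$. \hfill$\square$\\

\section{Embedded spheres}

Suppose that $d=6$ or $d\ge8$. A double point of $\pi\circ f$ comes either from a double point of $f$ or from two distinct points
of $f(\PP^1)$ in one fibre of $\pi$. We treat these possibilities in turn.\\

{\bf Lemma 6.1:} {\it A general $f\in M_d$ is an embedding of $\PP^1$ in $Q$.}\\

{\it Proof}: By Theorem 4.2 we can restrict attention to curves for which $R_1=0$ and $R_2$ is reduced. Suppose that the variety
of triples $(f,p,q)$ with $p\ne q$ and $f(p)=f(q)$ dominates $M_d$. By generic smoothness, there is a triple at which every
$s\in T_fM_d$ lifts to a tangent vector of this variety. Then $s(p)-s(q)$ is a linear combination of $f'(p)$ and $f'(q)$, so
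$$
s(p)-s(q)\in D\quad\mbox{for all}\ s\in H^0(\cK). \eqno(12)
$$

The bundle $L_5(-2R_2)$ has degree $10$, so it has a section which is non-zero at $p$ and vanishes to order $3$ at $q$.
By (9) and the vanishing of $H^1(L_1)$, this section is the component $s_5$ of some $s\in H^0(\cK)$. The equations (8) show that
$s_3$, $s_4$ and $s_5$ vanish at $q$, that is $s(q)\in D$. If $p\notin R_2$, then $s_5(p)\ne0$. If $p\in R_2$, then $s_5$ and $b$
vanish at $p$ to orders exactly $2$ and $1$, and (8) gives $s_4(p)\ne0$. In both cases $s(p)\notin D$, which contradicts (12).
\hfill$\square$\\

{\bf Theorem 6.2:} {\it The curves $f\in M_d$ for which $\pi\circ f:\PP^1\ra S^6$ is an embedding form a connected dense open
subset of $M_d$ in the classical topology.}\\

{\it Proof}: Let $M'\subset M_d$ be the set of embeddings in $Q$. By Lemma 6.1 and Theorems 4.2 and 5.1, this is a connected
manifold which is open and dense in $M_d$. Let $N\subset M'$ be the set on which $\pi\circ f$ is not injective. It is closed and
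semialgebraic, so it is enough to prove that it has real codimension at least $2$.

By the Bruhat decomposition, $G$ has four orbits on $Q\times Q$. They are the diagonal and the three sets of pairs of distinct
points $([x],[y])$ defined by
$$
x\times y=0;\qquad x\times y\ne0\ \mbox{and}\ (x,y)=0;\qquad(x,y)\ne0.
$$
Let $O$ be the second of these three sets; it has real dimension $18$. Let $P$ be the set of pairs of distinct points lying
in one fibre of $\pi$; it has real dimension $6+4+4=14$. Since $T_u$ is isotropic and the cross product is injective on
$\Lambda^2T_u$, we have $P\subset O$.

Fix $f\in M'$. Then $gf\in N$ if and only if $g\cdot(f(p),f(q))\in P$ for some $p$ and $q$. This requires the pair of points
$f(p)$, $f(q)$ to belong to $O$, and in particular to be orthogonal. As $f$ is full, such $(p,q)$ lie on a complex curve in
$\PP^1\times\PP^1$. For each of them the orbit map $G\ra O$ is a submersion, so the condition on $g$ has real codimension $4$.
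Hence $\{g\,|\,gf\in N\}$ has real codimension at least $2$ in $G$.

This holds for every $f$. So the inverse image of $N$ under the surjective submersion $G\times M'\ra M'$ has real codimension
at least $2$, and the same is true of $N$. \hfill$\square$\\

{\bf Corollary 6.3:} {\it The densities of the non-flat associative cones in $\RR^7$ whose link is a smoothly embedded two-sphere
are precisely the integers $6,8,9,10,\ldots$. Two such cones can be joined by a smooth family of such cones if and only if
they have the same density.}\\

{\it Proof}: The link is the image of an almost complex embedding of $\PP^1$, which is full because the cone is not flat.
The density is the area of the link divided by $4\pi$, so it is the degree $d$. Being an integer, it is constant in families.
The result now follows from Theorems 4.2 and 6.2. \hfill$\square$\\

{\bf Example 6.4:} Since $\dim I_2=\dim I_3=1$ and $PGL(2)$ is $3$-transitive on $\PP^1$, each of $M_8$ and $M_9$ contains a dense
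orbit of $G\times PGL(2)$. The first case with moduli for this group is $d=10$. Here four $G$-orbits lie over each general set
of four points, and Case 1 of Proposition 3.3 shows that they are permuted transitively as the points move.\\

\end{document}
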